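\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\x}[1]{\xi^{\langle #1\rangle}}
\newcommand{\fin}{\hfill$\square$}
\begin{document}
\title{Splitting Frobenius on the distributions of $SL_2$\\ by multiplying two matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Abstract}. We give a short proof of Gros's theorem that the Frobenius morphism of $\Dist(SL_2)$ has a multiplicative section. This section is the transpose of the map that extracts $p$-th roots of monomials in three matrix entries. Its multiplicativity comes down to a degree count in the product of two matrices. One argument covers every prime $p$ and the enveloping algebras of every level $m$.

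\setcounter{section}{-1}
\section{Introduction}

Let $p$ be a prime, $k=\mathbb{F}_p$, $G=SL_2$ over $k$, $T$ the diagonal torus and $(E,F,H)$ the standard basis of the Lie algebra. The invariant operators in Berthelot's rings $\cD^{(m)}_G$ \cite{B1} form an inductive system of algebras $U^{(m)}$. The first, $U^{(0)}$, is the universal enveloping algebra, and the limit is $U^{(\infty)}=\Dist(G)$. Frobenius induces algebra morphisms $Fr:U^{(m+1)}\to U^{(m)}$, where $\infty+1=\infty$. Looking for a counterpart of Frobenius descent (\cite{B2}, \cite{Ga}) for these algebras, Gros \cite{G} found the following result, which he stated for $p>2$.

{\bf Proposition} (cf.\ Prop.\ 2.2.1 and 3.1.1). {\it For every $m\in\NN\cup\{\infty\}$ there is a non-unital algebra morphism $\varphi_m:U^{(m)}\to U^{(m+1)}$ with $Fr\circ\varphi_m=\mathrm{id}$. Putting $\Delta_T=\sum_{r=0}^{p-1}(-1)^r\binom Hr$, one has, for $n<p^{m+1}$,}
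\[
\varphi_m(E^{[n]})=E^{[pn]}\Delta_T,\qquad
\varphi_m(F^{[n]})=F^{[pn]}\Delta_T,\qquad
\varphi_m\Big(\binom Hn\Big)=\binom H{pn}\Delta_T .
\]

The constructions in the literature define the map on generators and check relations. Gros starts from the known splittings on the two Borel subalgebras, proves a series of identities for $\Delta_T$, and verifies the commutation formula between divided powers of $E$ and $F$ by Lucas's congruences. He does this for $m=\infty$ and leaves the finite levels to the reader.\footnote{References to \cite{G} are to the arXiv text.} The shortest such verification we know is McGerty's, for the modified quantum group (\cite{Mc}, Prop.\ 3.4). It rests on Lusztig's presentation of that algebra, on his splitting of its two halves and on the quantum Lucas congruence, and it does not concern the finite levels. Gros and Kaneda extend the theorem to simply connected semisimple groups, quoting \cite{G} for the relation of rank one (\cite{GK1}, 1.4). Donkin describes the resulting functor on $G$-modules by means of the Steinberg module (\cite{GK2}, 2.1). For $p>2$, Lonergan \cite{L} obtains a different, unital, section on $\Dist(SL_2)$ from a new presentation and a congruence modulo $p^3$.

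We work with functions instead. Let $a,b,c,d$ be the matrix entries. The transpose of $\varphi_m$ sends a monomial in $a,b,c$ to its $p$-th root if it has one, and to $0$ otherwise. This map is plainly a left inverse of Frobenius, and the formula for the matrix product shows that it commutes with the coproduct. The argument needs no commutation formula, no congruence between binomial coefficients, no splitting on a subalgebra and no property of $\Delta_T$. It is the same at every level.

The map on monomials is the classical Frobenius splitting of a polynomial ring. On $SL_2$ it is an instance of the cluster splitting of \cite{BMRS}, Thm.\ 3.7; see \cite{S} for the links between quantum Frobenius splittings and cluster structures on unipotent groups. The passage to the dual was suggested by the formula of Fayers and Martin for an embedding of Schur algebras $S(2,r)\to S(2,pr)$, recalled in \cite{Mc}, 5.3. Formula (\ref{free}) below is the local computation behind Berthelot's descent \cite{B2}. What we have not found elsewhere is the direct proof that the monomial splitting respects the coproduct.

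Part 1 recalls the definitions, and Part 2 contains the whole proof of the splitting. Part 3 checks that our map is that of Gros and that it lifts Frobenius descent on $\mathbb{P}^1$.

\section{Recollections}

\subsection{Functions of level $m$}

The open set $a\neq0$ of $G$ has coordinate ring $R=k[a^{\pm1},b,c]$, with $d=(1+bc)/a$. The functions $(t_1,t_2,t_3)=(a-1,b,c)$ are coordinates at the identity $e$. Put $P_\infty=k[[t_1,t_2,t_3]]$ and $t^{\{\nu\}_\infty}=t^\nu$ for $\nu\in\NN^3$. A reader interested only in $\Dist(G)$ may take $m=\infty$ throughout.

For finite $m$, let $J_m=(t_1^{p^m},t_2^{p^m},t_3^{p^m})\subset\mathcal{O}_{G,e}$. This is the ideal generated by the $p^m$-th powers of the functions vanishing at $e$. Its divided power envelope has the $k$-basis
\[
t^{\{\nu\}_m}=\prod_{i=1}^3 t_i^{r_i}\,\gamma_{q_i}(t_i^{p^m}),\qquad \nu_i=p^mq_i+r_i,\quad 0\le r_i<p^m,
\]
where $\gamma_q$ is the $q$-th divided power (\cite{B1}, 1.4 and 1.5.3). Let $P_m$ be its completion, the ring of formal series in the $t^{\{\nu\}_m}$. Elements of $R$ keep their names in $P_m$. The same construction on $G\times G$ gives $P_m\widehat\otimes P_m$. Tensor products of maps are extended by continuity.

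The group law pulls $J_m$ back into the corresponding ideal of $G\times G$, and $f\mapsto f^p$ sends $J_m$ into $J_{m+1}$. By the universal property of the envelope (or by completion, if $m=\infty$), they induce continuous $k$-algebra morphisms
\[
\delta:P_m\to P_m\widehat\otimes P_m,\qquad \Phi:P_m\to P_{m+1}.
\]
Since pull-back of functions commutes with $p$-th powers, uniqueness in the universal property gives
\begin{equation}\label{hopf}
\delta\circ\Phi=(\Phi\otimes\Phi)\circ\delta .
\end{equation}
Since $\Phi(\gamma_q(t_i^{p^m}))=\gamma_q(t_i^{p^{m+1}})$, we also have
\begin{equation}\label{free}
t^s\,\Phi(t^{\{\nu\}_m})=t^{\{p\nu+s\}_{m+1}}\qquad\text{for }\nu\in\NN^3,\ s\in\{0,\dots,p-1\}^3 .
\end{equation}

\subsection{Enveloping algebras of level $m$}

The algebra $U^{(m)}$ is the continuous dual of $P_m$ (\cite{HS}, 4.1). It has a basis $\x\nu$ dual to the $t^{\{\nu\}_m}$, and its unit is $\x0$. The product and the Frobenius morphism are
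\[
uv=(u\otimes v)\circ\delta,\qquad Fr(u)=u\circ\Phi .
\]

The rest of this subsection serves only to compare our notation with that of \cite{G}. The algebra $U^{(m)}$ is filtered by order, $\x\nu$ having order $|\nu|=\nu_1+\nu_2+\nu_3$. The canonical algebra morphism $U^{(m)}\to\Dist(G)$ sends $\x\nu$ to $q_1!\,q_2!\,q_3!\,\x\nu$. It is therefore bijective on the elements of order $<p^{m+1}$, which we identify with their images. Restricting the coordinates to $T$ and to the two root subgroups gives, in $\Dist(G)$,
\[
\binom Hn=\x{(n,0,0)},\qquad E^{[n]}=\x{(0,n,0)},\qquad F^{[n]}=\x{(0,0,n)} .
\]

For finite $m$, Gros uses the presentation of Kaneda and Ye. This is the algebra $\mathbb{U}^{(m)}$ generated by the space of distributions of order $<2p^m$, subject to
\[
\x0=1,\qquad \mu\otimes\mu'-\mu'\otimes\mu=[\mu,\mu'],\qquad \mu\otimes\mu''=\mu\mu''
\]
for $\mu,\mu'$ of order $\le p^m$ and $\mu''$ of order $<p^m$.\footnote{These two bounds are interchanged by a misprint in \cite{G}, 1.2.} Both $U^{(m)}$ and $\mathbb{U}^{(m)}$ are canonically isomorphic to the algebra of invariant sections of $\cD_G^{(m)}$. For $U^{(m)}$ this is proved in \cite{HS}, \S4. For $\mathbb{U}^{(m)}$, take invariants in the isomorphism $k[G]\otimes\mathbb{U}^{(m)}\simeq\Gamma(G,\cD_G^{(m)})$ of \cite{KY}, Cor.\ 1.5 (recalled in \cite{W}, 2.2). The resulting identification is the identity on the generators, on which $Fr$ is the usual Frobenius of distributions. So our algebras and our $Fr$ are those of \cite{G}. Finally, by the Poincar\'e--Birkhoff--Witt theorem of level $m$ (\cite{HS}, 4.1; \cite{W}, \S3), the $E^{[n]}$, $F^{[n]}$ and $\binom Hn$ with $n\le p^m$ generate $U^{(m)}$.

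\section{Splitting of Frobenius}

\subsection{The product of two matrices}

Write $R\otimes R=k[a^{\pm1},b,c,a'^{\pm1},b',c']$ and
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}
=\begin{pmatrix}A&B\\C&D\end{pmatrix},
\]
so that $\delta$ sends $a,b,c$ to $A,B,C$. Substituting $d=(1+bc)/a$ and $d'=(1+b'c')/a'$ gives
\[
A=aa'+bc',\qquad B=\frac{b+Ab'}{a'},\qquad C=\frac{c'+Ac}{a}.
\]

{\bf Proposition 2.1.1}. {\it Let $0\le i,j,l<p$. If a monomial occurring in $A^iB^jC^l\in R\otimes R$ has all its exponents divisible by $p$, then $i=j=l=0$.}

{\it Proof}. The product $A^iB^jC^l$ is a polynomial of degree $j<p$ in $b'$ and of degree $l<p$ in $c$. So the monomial involves neither $b'$ nor $c$, and it still occurs after setting $b'=c=0$, that is, in
\[
(aa'+bc')^i\,(b/a')^j\,(c'/a)^l .
\]
In every term of this expression, the exponents of $a$ and $c'$ add up to $i$. Hence $p$ divides $i$, so $i=0$. The monomial is then $(b/a')^j(c'/a)^l$, which forces $j=l=0$. \fin

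\subsection{The splitting}

By (\ref{free}), every element of $P_{m+1}$ is uniquely a sum $\sum_s t^s\Phi(f_s)$ with $s\in\{0,\dots,p-1\}^3$ and $f_s\in P_m$. These $t^s$ and the $a^ib^jc^l$ with $0\le i,j,l<p$ are two bases of the same $k$-vector space. We may therefore define a $k$-linear map
\[
\psi:P_{m+1}\to P_m,\qquad \sum_{0\le i,j,l<p}a^ib^jc^l\,\Phi(f_{ijl})\longmapsto f_{000}.
\]
In the first basis it reads
\begin{equation}\label{psi}
\psi\Big(\sum_s t^s\Phi(f_s)\Big)=\sum_{r=0}^{p-1}(-1)^rf_{(r,0,0)},
\end{equation}
so it is continuous. By construction,
\begin{equation}\label{lin}
\psi\circ\Phi=\mathrm{id},\qquad \psi(h\,\Phi(f))=\psi(h)f\quad(h\in P_{m+1},\ f\in P_m).
\end{equation}
Moreover $\psi$ kills every monomial of $R$ having an exponent prime to $p$. Indeed, dividing the exponents by $p$ writes such a monomial as $a^ib^jc^l\,\Phi(w)$ with $0\le i,j,l<p$ not all zero.

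{\bf Proposition 2.2.1}. {\it For every $m\in\NN\cup\{\infty\}$, the map $\varphi_m:U^{(m)}\to U^{(m+1)}$, $u\mapsto u\circ\psi$, is a non-unital algebra morphism, and $Fr\circ\varphi_m=\mathrm{id}$.}

{\it Proof}. We have $Fr(\varphi_m(u))=u\circ\psi\circ\Phi=u$. Now let $h=a^ib^jc^l\,\Phi(f)$ with $0\le i,j,l<p$ and $f\in P_m$. By (\ref{hopf}) and (\ref{lin}),
\[
(\psi\otimes\psi)(\delta h)=(\psi\otimes\psi)\big(A^iB^jC^l\cdot(\Phi\otimes\Phi)(\delta f)\big)
=(\psi\otimes\psi)(A^iB^jC^l)\cdot\delta f .
\]
This is $\delta f$ if $i=j=l=0$. Otherwise it is $0$, because by Proposition 2.1.1 the map $\psi\otimes\psi$ kills each monomial of $A^iB^jC^l$. In both cases it equals $\delta(\psi(h))$. Thus $(\psi\otimes\psi)\circ\delta=\delta\circ\psi$, and
\[
\varphi_m(u)\,\varphi_m(v)=(u\otimes v)\circ(\psi\otimes\psi)\circ\delta=(u\otimes v)\circ\delta\circ\psi=\varphi_m(uv).
\]
Finally $\varphi_m(1)\ne1$, since $\varphi_m(1)$ vanishes on $a$. \fin

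{\bf Remark 2.2.2}. Formulas (\ref{free}) and (\ref{psi}) give $\varphi_m$ on the whole basis, in the same form at every level:
\begin{equation}\label{closed}
\varphi_m(\x\nu)=\sum_{r=0}^{p-1}(-1)^r\,\x{p\nu+(r,0,0)} .
\end{equation}
As $\lfloor(pn+r)/p^{m+1}\rfloor=\lfloor n/p^m\rfloor$ for $0\le r<p$, the canonical morphisms to $\Dist(G)$ intertwine $\varphi_m$ and $\varphi_\infty$.

\section{Compatibilities}

\subsection{Compatibility with the formulas of Gros}

{\bf Proposition 3.1.1}. {\it One has $\varphi_m(\x\nu)=\x{p\nu}\Delta_T$ for $|\nu|<p^{m+1}$. In particular $\varphi_m$ satisfies the formulas of the introduction, and so is the map of \cite{G}, 2.2.}

{\it Proof}. Both sides have order at most $p|\nu|+p-1<p^{m+2}$. By 1.2 and Remark 2.2.2 we may thus assume $m=\infty$.

Formula (\ref{closed}) gives $\varphi_\infty(1)=\Delta_T$. Hence, for $\lambda\in\mathbb{Z}$, the distribution $\Delta_T$ on $T$ takes the value $\psi(a^\lambda)(e)$ on the character $a^\lambda$. This value is $1$ if $p\mid\lambda$ and $0$ otherwise.

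A distribution is determined by its values on the monomials $w=a^ib^jc^l$ with $i,j,l\in\NN$. Under right translation by $T$, the function $w$ has weight $i-j+l$, so
\[
(\x{p\nu}\Delta_T)(w)=\x{p\nu}(w)\;\Delta_T(a^{i-j+l}).
\]
The first factor vanishes unless $(j,l)=(p\nu_2,p\nu_3)$, and then the second vanishes unless $p\mid i$. So the product is $0$ unless $w=v^p$ for a monomial $v$. In that case it equals $\x{p\nu}(v^p)=\x\nu(v)$. It is therefore always $\x\nu(\psi(w))$. \fin

\subsection{Compatibility with Garnier's map}

Assume $p>2$, as in \cite{G}. Let $G$ act on $X=\mathbb{P}^1$ on the right, by $x\cdot g=(b+xd)/(a+xc)$ in the affine coordinate $x$. This action gives morphisms of filtered algebras $\rho_m:U^{(m)}\to H^0(X,\cD_X^{(m)})$, compatible with change of level (\cite{HS}, \S4). On functions, $(\rho_m(u)f)(x)=u\big(g\mapsto f(x\cdot g)\big)$. A global operator is determined by its restriction to $\operatorname{Spec}k[x]$.

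In this coordinate Garnier's projector is $\cH=\sum_{r=0}^{p-1}(-x)^r\partial^{[r]}$. His map $Q\mapsto Q'$, from operators of level $m$ to operators of level $m+1$, is a non-unital ring morphism with $(f\partial^{[n]})'=f^p\,\partial^{[pn]}\cH$ for $f\in k[x]$ and $n\le p^m$ (\cite{Ga}, \S4, recalled in \cite{G}, 3.2). We recover the two compatibilities that Gros establishes with these objects.

{\bf Proposition 3.2.1}. {\it One has $\rho_{m+1}(\Delta_T)=\cH$, and $\rho_{m+1}(\varphi_m(u))=\rho_m(u)'$ for all $u\in U^{(m)}$.}

{\it Proof}. Both sides of the second equality are multiplicative in $u$, so we may assume that $u$ has order at most $p^m$. All the operators to be compared then have level $m+1$ and order $<p^{m+2}$, so they are determined by their action on $k[x]$.

The operators $\rho_{m+1}(\Delta_T)$ and $\cH$ multiply $x^n$ by $\Delta_T(a^{-2n})$ and by $\Delta_T(a^n)$ respectively. As $p$ is odd, both fix $x^n$ if $p\mid n$ and kill it otherwise. This proves the first equality.

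Since $\varphi_m(u)=\varphi_m(u)\Delta_T$, both sides of the second equality kill $x^n$ for $p\nmid n$. It remains to apply them to a $p$-th power $f^p$. The left side gives $(\rho_m(u)f)^p$, because $Fr(\varphi_m(u))=u$. So does the right side, because $\partial^{[pn]}(f^p)=(\partial^{[n]}f)^p$. \fin

\end{document}
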